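\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\setlist[enumerate]{leftmargin=*,itemsep=2pt,topsep=3pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryC}{Corollary C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
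\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tQ}{\widetilde Q}

\numberwithin{equation}{section}

\title[Links of rational threefold singularities]{Superperfect groups and links of \\ rational threefold singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Koll\'ar, a finitely presented group with $b_1=b_2=0$ is the fundamental group of the link of a rational singularity of any given dimension $n\ge4$. We prove that this fails for $n=3$, even for superperfect groups and even if non-isolated singularities are allowed. For torsion-free virtually abelian groups with $b_1=b_2=0$ we give the exact answer: such a group occurs in dimension three if and only if it has a presentation with equally many generators and relations. In particular the Hantzsche--Wendt group occurs and its square does not. The main step is to identify the fundamental group of the link, for these groups, with that of the dual complex of a resolution.
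\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The link of a normal surface singularity is a graph manifold, and its fundamental group can be read off from a resolution \cite{Mum61}. One dimension higher, all restrictions on the group disappear. Kapovich and Koll\'ar \cite{KK14} realised every finitely presented group as the fundamental group of the link of an isolated threefold singularity.

For rational singularities the situation is less clear. The group must have finite abelianisation. Conversely, call a finitely presented group $G$ \emph{$\Q$-superperfect} if
\[
H_1(G,\Q)=H_2(G,\Q)=0,
\]
and \emph{superperfect} if the same holds with integer coefficients. Every $\Q$-superperfect group comes from a rational singularity of dimension six \cite{KK14}. Koll\'ar improved this to isolated rational singularities of any dimension $n\ge4$ \cite[Thm~22]{Kol14}. He posed the problem of characterising the groups that come from rational singularities \cite{Kol13}, and noted that it is open from dimension three on \cite[\S4]{Kol14}.

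These realisation theorems leave out $n=3$, for the following reason. The fundamental group of the link maps onto that of the dual complex of a resolution, and the constructions work by prescribing the dual complex. For a rational threefold singularity the dual complex is two-dimensional and $\Q$-acyclic, and not every $\Q$-superperfect group is the fundamental group of such a complex. This limits the construction, but it does not exclude any group, because the kernel of the surjection can be very large \cite[\S4]{Kol14}.

\subsection{Results}

A finite presentation is \emph{balanced} if it has as many relations as generators. We show that the bound $n\ge4$ in Koll\'ar's theorem is optimal.

\begin{maintheorem}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a finitely presented superperfect group that is not the fundamental group of the link of any three-dimensional rational singularity, isolated or not.
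\item A torsion-free, virtually abelian, $\Q$-superperfect group is the fundamental group of the link of a three-dimensional rational singularity if and only if it has a balanced presentation.
\end{enumerate}
\end{maintheorem}

The proof controls the kernel mentioned above. This kernel has two sources: the meridians of the exceptional divisors, and the loops inside a single exceptional divisor. Suppose that the group of the link is virtually abelian. The meridians then have finite order, by the negativity of the exceptional divisor on a finite cover. If the loops inside a divisor generated an infinite group, Hodge theory would produce an invariant alternating form on the translation lattice, and hence a nonzero class in the second cohomology of the group. For a torsion-free group with $b_2=0$ the kernel is therefore trivial. This proves the necessity in (b), and the sufficiency follows from Koll\'ar's construction.

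The square of the Hantzsche--Wendt group is a $\Q$-superperfect group that is excluded in this way. The obstruction is its nonzero Schur multiplier. For (a) we need a different obstruction, and we find one in cohomology with twisted coefficients modulo $2$.

The geometric tools are classical. They are the negative definiteness of exceptional curves \cite{Mum61}, the mixed Hodge theory of links and exceptional divisors \cite{Ste83,DH88}, and the description of its weight-zero part by the dual complex \cite{ABW13}. Hodge structures on the first cohomology of finite covers are a standard source of restrictions on fundamental groups: see \cite{JR91} for virtually abelian K\"ahler groups, and \cite{ADH16} for normal varieties. For fundamental groups of log canonical singularities of low dimension see \cite{FM23}. The general characterisation asked for in \cite{Kol13} is not obtained here.

In Section~\ref{sec:setting} we fix notation and state the precise results. Section~\ref{sec:prelim} lists the results we quote. Section~\ref{sec:kernel} treats the kernel in every dimension, and Section~\ref{sec:three} specialises to rational threefolds. The superperfect example is built in Section~\ref{sec:super}. Section~\ref{sec:outlook} explains the role of the hypotheses.

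\section{Setting and main results}\label{sec:setting}

Let $(X,0)$ be a normal complex analytic singularity of dimension $n\ge2$. We represent it by its intersection $X$ with a small open ball. Then $X^*:=X\setminus\{0\}$ is homotopy equivalent to the link, and we call $\pi_1(X^*)$ the \emph{link group} of $(X,0)$.

Choose a projective resolution $\pi\colon Y\to X$ such that the reduced fibre
\[
E=\pi^{-1}(0)=E_1\cup\dots\cup E_r
\]
is a simple normal crossing divisor. If the singularity is isolated, we take $\pi$ to be an isomorphism over $X^*$. The variety $E$ is connected and projective, and $E\subset Y$ is a homotopy equivalence. The singularity is \emph{rational} if $R^q\pi_*\cO_Y=0$ for $q>0$.

Write $Y^*:=Y\setminus E$. Let $D$ be the \emph{dual complex} of $E$. It has one $k$-cell for each connected component of each intersection of $k+1$ distinct divisors $E_i$, so $\dim D\le n-1$. There are natural surjections
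\begin{equation}\label{eq:surj}
\pi_1(Y^*)\longrightarrow\pi_1(Y)=\pi_1(E)\longrightarrow\pi_1(D).
\end{equation}
The first group is the link group if the singularity is isolated. The same is true for every rational threefold singularity (Lemma~\ref{lem:nonisolated}).

For a group $G$ and a representation $M$ over a field we put $h^q(G,M)=\dim H^q(G,M)$, and $b_q(G)=h^q(G,\R)$. A \emph{Bieberbach group} is a finitely generated, torsion-free, virtually abelian group.

\begin{theoremA}[any dimension]
Suppose that $G=\pi_1(Y^*)$ is virtually abelian and $b_2(G)=0$. Then every homomorphism from $G$ to a torsion-free group factors through $\pi_1(D)$. In particular, if $G$ is torsion-free, then $G\cong\pi_1(D)$.
\end{theoremA}

\begin{theoremB}[$n=3$]
For a $\Q$-superperfect Bieberbach group $G$ the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G$ is the link group of an isolated three-dimensional rational singularity.
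\item $G$ is the link group of a three-dimensional rational singularity.
\item $G$ has a balanced presentation.
\end{enumerate}
\end{theoremB}

A \emph{Hantzsche--Wendt group} of rank $m\ge3$ is the fundamental group of a closed orientable flat $m$-manifold with holonomy $(\Z/2)^{m-1}$. Such groups exist for every odd $m$ \cite{Szc12}. For $m=3$ there is just one,
\begin{equation}\label{eq:P}
P=\langle\,a,b\mid a^{-1}b^2a=b^{-2},\ b^{-1}a^2b=a^{-2}\,\rangle,\qquad H_1(P,\Z)=(\Z/4)^2.
\end{equation}

\begin{corollaryC}
The group $P$ is the link group of a three-dimensional rational singularity. The group $P\times P$ and the Hantzsche--Wendt groups of rank $m\ge5$ are not, although they are link groups of rational singularities of every dimension $n\ge4$.
\end{corollaryC}

\begin{theoremD}
There is a finitely generated virtually abelian group $G$ with $H_1(G,\Z)=H_2(G,\Z)=0$ that is not the link group of any three-dimensional rational singularity.
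\end{theoremD}

Theorems~D and~B are parts (a) and (b) of the Main Theorem.

\begin{remark}[what is used]
Theorem~A does not assume that the singularity is rational. Koll\'ar's construction enters only in the existence statements, namely (iii)$\Rightarrow$(i) in Theorem~B and the positive assertions of Corollary~C.
\end{remark}

\section{Preliminaries and external inputs}\label{sec:prelim}

\subsection{Quoted results}

\begin{enumerate}[label=\textup{(GR)}]
\item \cite{GR58} Let $Y$ be a complex manifold and $E\subset Y$ a divisor. Every finite unramified covering of $Y\setminus E$ extends to a finite holomorphic map $Z_0\to Y$ with $Z_0$ normal.
\end{enumerate}

\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} \cite{Del74,PS08} The cohomology of complex algebraic varieties carries functorial mixed Hodge structures, and the image of a morphism of mixed Hodge structures is a substructure. If $S$ is smooth and projective of pure dimension $d\ge1$, with an ample class $h$, then $H^1(S,\R)$ is pure of weight one. It is polarised by the alternating form
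\[
\psi(u,v)=\int_Su\wedge v\wedge h^{d-1}.
\]
In particular $\psi$ is nondegenerate on every Hodge substructure.
\item\label{H2} \cite{Ste83,ABW13} If $E$ is a projective simple normal crossing variety with dual complex $D$, then $H^q(D,\C)$ embeds in $H^q(E,\cO_E)$ for every $q$.
\end{enumerate}

\begin{enumerate}[label=\textup{(K)}]
\item \cite[Thm~3, Thm~22 and its proof]{Kol14} Let $n\ge3$, and let $C$ be a finite connected $\Q$-acyclic simplicial complex of dimension at most $n-1$. Then $\pi_1(C)$ is the link group of an isolated $n$-dimensional rational singularity. For $n\ge4$ every $\Q$-superperfect group arises in this way.
\end{enumerate}

We also use standard facts on group cohomology and universal central extensions, for which see \cite{Bro82}.

\subsection{Virtually abelian groups}

Let $G$ be finitely generated and virtually abelian. By a \emph{lattice} in $G$ we mean a free abelian normal subgroup $\Lambda$ of finite index. The group $G$ acts on $V=\Hom(\Lambda,\R)$ through the finite group $G/\Lambda$. Thus $V$ is isomorphic to its dual $\Lambda\otimes\R$.

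\begin{lemma}\label{lem:forms}
We have $H^q(G,\R)=(\bigwedge^qV)^G$. Hence $b_2(G)=0$ if and only if $V$ has no nonzero $G$-invariant alternating bilinear form. In this case $b_2(G_1)=0$ for every quotient $G_1$ of $G$.
\end{lemma}

\begin{proof}
By transfer, $H^q(G,\R)=H^q(\Lambda,\R)^G=(\bigwedge^qV)^G$. The second statement follows because $V$ is self-dual. For the last one, replace $\Lambda$ by a multiple of itself so that its image $\Lambda_1$ in $G_1$ is torsion-free. Then $\Lambda_1$ is a lattice in $G_1$, and $\Hom(\Lambda_1,\R)$ is a subrepresentation of $V$.
\end{proof}

\subsection{Balanced presentations}

The following lemma is well known. Inequalities of type (c) go back to Swan \cite{Swa65}.

\begin{lemma}\label{lem:balanced}
Let $C$ be a finite connected complex of dimension at most $2$ with $b_1(C)=b_2(C)=0$, and let $\Pi=\pi_1(C)$.
\begin{enumerate}[label=\textup{(\alph*)}]
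\item $\Pi$ has a balanced presentation.
\item $H_2(\Pi,\Z)=0$.
\item $h^0(\Pi,M)-h^1(\Pi,M)+h^2(\Pi,M)\le\dim M$ for every finite-dimensional representation $M$ of $\Pi$ over a field.
\end{enumerate}
Conversely, a group with finite abelianisation and a balanced presentation is the fundamental group of such a complex, which may be taken simplicial.
\end{lemma}

\begin{proof}
We have $\chi(C)=1$. Collapsing a maximal tree leaves one vertex and equally many $1$-cells and $2$-cells, which gives (a). The group $H_2(C,\Z)$ is free abelian of rank $b_2(C)=0$, and it surjects onto $H_2(\Pi,\Z)$. This gives (b). The map $H^q(\Pi,M)\to H^q(C,M)$ is bijective for $q\le1$ and injective for $q=2$. Since $\sum_q(-1)^q\dim H^q(C,M)=\chi(C)\dim M$, we obtain (c).

For the converse, triangulate the presentation complex. It has $\chi=1$ and $b_1=0$, hence $b_2=0$.
\end{proof}

\section{From the link to the dual complex}\label{sec:kernel}

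Throughout this section $(X,0)$ is any normal singularity of dimension $n\ge2$. We study the two maps in \eqref{eq:surj} in turn.

\subsection{Meridians}

A \emph{meridian} is the boundary of a small holomorphic disc in $Y$ that meets $E$ transversally at one smooth point. The meridians normally generate the kernel of $\pi_1(Y^*)\to\pi_1(Y)$.

\begin{proposition}\label{prop:meridian}
If $G=\pi_1(Y^*)$ is virtually abelian, then every meridian has finite order in $G$.
\end{proposition}

\begin{proof}
Let $\Lambda\subset G$ be a lattice, of index $m$, and let $Z^*\to Y^*$ be the covering with fundamental group $\Lambda$. Extend it to $Z_0\to Y$ by (GR). Choose a projective resolution $Z\to Z_0$ that is an isomorphism over $Z^*$, and for which $F=Z\setminus Z^*$ is a divisor. The components $F_j$ of $F$ are compact. The map $Z\to X$ is projective and generically finite, and it sends $F$ to $0$.

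\emph{Step 1 (the classes $[F_j]\in H^2(Z,\Q)$ are independent).} Suppose that $\sum a_j[F_j]=0$. Intersecting $n-2$ general relatively very ample divisors gives a surface $\Sigma\subset Z$ that is smooth near $F$ and generically finite over its image in $X$. The curves $F_j\cap\Sigma$ are nonempty and have no common components. They are contracted to points by the Stein factorisation of $\Sigma\to X$, so the intersection form on their components is negative definite \cite{Mum61}. The divisor $\sum a_jF_j|_\Sigma$ has degree zero on each of these components. Hence it is zero, and all $a_j$ vanish.

\emph{Step 2 (classes extend).} In the exact sequence
\[
H^1(Z,\Q)\longrightarrow H^1(Z^*,\Q)\longrightarrow H^2(Z,Z^*;\Q)=\bigoplus_j\Q\,F_j\longrightarrow H^2(Z,\Q)
\]
the last map is injective by Step~1. So every homomorphism $\Lambda=\pi_1(Z^*)\to\Q$ factors through $\pi_1(Z)$.

\emph{Step 3.} Let $\gamma\colon\Delta\to Y$ be a disc defining a meridian $\mu$, with $\gamma^{-1}(E)=\{0\}$. Since $\mu^m\in\Lambda$, the map $t\mapsto\gamma(t^m)$ on the punctured disc lifts to $Z^*$. The closure of the graph of this lift is a component of $\Delta\times_YZ$. It is proper and bimeromorphic over $\Delta$, hence isomorphic to $\Delta$. Thus the lift extends to a map $\Delta\to Z$, and $\mu^m$ is trivial in $\pi_1(Z)$. By Step~2 every homomorphism $\Lambda\to\Q$ vanishes on $\mu^m$. As $\Lambda$ is free abelian, $\mu^m=1$.
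\end{proof}

\subsection{Loops inside a component}

\begin{proposition}\label{prop:component}
Suppose that $G_1=\pi_1(E)$ is virtually abelian and $b_2(G_1)=0$. Then each map $\pi_1(E_i)\to G_1$ has finite image.
\end{proposition}

\begin{proof}
Let $\Lambda_1\subset G_1$ be a lattice, and let $E'\to E$ be the corresponding Galois covering, with group $\Gamma=G_1/\Lambda_1$. The variety $E'$ is projective with simple normal crossings. Its components $E'_j$ are the connected components of the preimages of the $E_i$. Its normalisation
\[
\nu\colon S=\bigsqcup_jE'_j\longrightarrow E'
\]
is smooth and projective, and $\nu$ is $\Gamma$-equivariant.

Put $V=H^1(E',\R)=\Hom(\Lambda_1,\R)$ and $W=\nu^*V\subset H^1(S,\R)$. By \ref{H1}, $W$ is a Hodge substructure. Let $h$ be the pullback to $S$ of an ample class on $E$. It is ample and $\Gamma$-invariant, so the form $\psi$ of \ref{H1} is $\Gamma$-invariant. Therefore
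\[
(u,v)\longmapsto\psi(\nu^*u,\nu^*v)
\]
is an invariant alternating form on $V$. It vanishes by Lemma~\ref{lem:forms}. Since $\psi$ is nondegenerate on $W$, we conclude that $W=0$.

This means that every homomorphism $\Lambda_1\to\R$ vanishes on the image of every $\pi_1(E'_j)$. These images are therefore trivial. If $E'_j$ lies over $E_i$, then $\pi_1(E'_j)$ has finite index in $\pi_1(E_i)$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:dual}
The kernel of $\pi_1(E)\to\pi_1(D)$ is normally generated by the images of the groups $\pi_1(E_i)$.
\end{lemma}

\begin{proof}
A covering of $E$ that is trivial over each $E_i$ is given by a set of sheets for each $i$, together with a bijection between the sets for $i$ and $j$ for each connected component of $E_i\cap E_j$. These bijections must satisfy the cocycle condition on each connected component of each triple intersection. The same data describe a covering of $D$.
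\end{proof}

\subsection{Proof of Theorem A}

Let $\rho\colon G\to H$ be a homomorphism with $H$ torsion-free. By Proposition~\ref{prop:meridian}, $\rho$ kills the meridians, so it factors through $G_1=\pi_1(E)$. The group $G_1$ is virtually abelian, and $b_2(G_1)=0$ by Lemma~\ref{lem:forms}. By Proposition~\ref{prop:component}, each $\pi_1(E_i)$ has finite, hence trivial, image in $H$. Now Lemma~\ref{lem:dual} shows that $\rho$ factors through $\pi_1(D)$.

If $G$ is torsion-free, take $\rho=\mathrm{id}_G$. Then the surjection $G\to\pi_1(D)$ is also injective. \qed

\section{\texorpdfstring{The case $n=3$}{The case n=3}}\label{sec:three}

\subsection{Rational threefold singularities}

In this subsection $(X,0)$ is rational of dimension three.

\begin{lemma}\label{lem:nonisolated}
The map $\pi_1(Y^*)\to\pi_1(X^*)$ is an isomorphism.
\end{lemma}

\begin{proof}
The points of $X$ with a two-dimensional fibre form a discrete set. Since the representative is small, every reduced fibre $F$ over $X^*$ is a point or a connected curve. Let $F$ be a curve. Near its image $R^2\pi_*$ vanishes on coherent sheaves, so $H^1(F,\cO_F)$ is a quotient of a stalk of $R^1\pi_*\cO_Y=0$. The exponential sequence gives $H^1(F,\Z)=0$. A connected projective curve is homotopy equivalent to a wedge of circles and closed orientable surfaces, so $F$ is simply connected.

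By properness, every covering of $Y^*$ is therefore trivial over $\pi^{-1}(U)$, for a small connected neighbourhood $U$ of any given point of $X^*$. The sets $\pi^{-1}(U)$ are connected. Hence pullback is an equivalence between coverings of $X^*$ and coverings of $Y^*$.
\end{proof}

\begin{proposition}\label{prop:obstruction}
Suppose that the link group $G$ of $(X,0)$ is virtually abelian and $\Q$-superperfect. Let $T\subset G$ be a normal subgroup such that $G/T$ is torsion-free. Then $\dim D\le2$, $b_1(D)=b_2(D)=0$, and $\pi_1(D)=G/N$ for a normal subgroup $N$ of $G$ contained in $T$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:nonisolated} we have $G=\pi_1(Y^*)$. Let $N$ be the kernel of $G\to\pi_1(D)$. Theorem~A, applied to $G\to G/T$, gives $N\subset T$. Also $b_1(D)\le b_1(G)=0$. All fibres of $\pi$ have dimension at most two, so $R^3\pi_*$ vanishes on coherent sheaves. Hence $H^2(E,\cO_E)$ is a quotient of $(R^2\pi_*\cO_Y)_0=0$, and $b_2(D)=0$ by \ref{H2}.
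\end{proof}

\subsection{Proof of Theorem B}

The implication (i)$\Rightarrow$(ii) is trivial. For (ii)$\Rightarrow$(iii), apply Proposition~\ref{prop:obstruction} with $T=1$, and then Lemma~\ref{lem:balanced}(a). For (iii)$\Rightarrow$(i), apply (K) to the complex given by the last statement of Lemma~\ref{lem:balanced}. \qed

\subsection{Proof of Corollary C}

Let $G$ be a Hantzsche--Wendt group of rank $m$, with translation lattice $\Lambda$ and holonomy $\Gamma=(\Z/2)^{m-1}$. In a suitable basis of $\Lambda\otimes\R$, the group $\Gamma$ consists of all diagonal matrices with entries $\pm1$ and determinant $1$. So $\Lambda\otimes\R$ is a sum of $m$ distinct nontrivial characters with values $\pm1$. By Lemma~\ref{lem:forms}, $G$ is $\Q$-superperfect. The same holds for $P\times P$ by the K\"unneth formula. By (K), all these groups occur in every dimension $n\ge4$.

It remains to decide which of them have a balanced presentation. The presentation \eqref{eq:P} is balanced. The group $H_2(P\times P,\Z)$ contains $H_1(P,\Z)\otimes H_1(P,\Z)=(\Z/4)^4$, so $P\times P$ has none, by Lemma~\ref{lem:balanced}(b). For $G$ as above, consider the exact sequence
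\[
0\to H^1(\Gamma,\F_2)\to H^1(G,\F_2)\to\Hom(\Lambda,\F_2)^\Gamma\to H^2(\Gamma,\F_2)\to H^2(G,\F_2).
\]
The middle term has dimension at most $m$, while $h^1(\Gamma,\F_2)=m-1$ and $h^2(\Gamma,\F_2)=\binom m2$. Thus
\[
h^2(G,\F_2)-h^1(G,\F_2)\ge\binom m2-(m-1)-m,
\]
and the right side is positive for $m\ge5$. A balanced presentation would give $h^2(G,\F_2)\le h^1(G,\F_2)$, by Lemma~\ref{lem:balanced}(c). Theorem~B completes the proof. \qed

\section{A superperfect example}\label{sec:super}

We construct a perfect Bieberbach group $Q$ with $b_2(Q)=0$, together with a representation $M$ for which $h^1(Q,M)>\dim M$. The group of Theorem~D will be the square of the universal central extension of $Q$.

\subsection{\texorpdfstring{A Bieberbach group with holonomy $A_5$}{A Bieberbach group with holonomy A5}}

The nontrivial irreducible rational representations of $A_5$ are $U_4$, $U_5$ and $U_6$, indexed by their dimensions. Over $\R$, the last one splits into the two icosahedral representations. Put $U=U_4\oplus U_5\oplus U_6$. Then $U\otimes\R$ is a sum of four distinct absolutely irreducible real representations, so it has no nonzero invariant alternating form.

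Flat manifolds of dimension $15$ with holonomy $A_5$ were found by Plesken \cite{Ple89}. We include a construction of the version we need.

\begin{lemma}\label{lem:Q0}
There is a perfect Bieberbach group $Q_0$ with a lattice $\Lambda_0$ such that $Q_0/\Lambda_0=A_5$ and $\Lambda_0\otimes\Q\cong U$.
\end{lemma}

\begin{proof}
\emph{Step 1 (one prime at a time).} For $\ell\in\{2,3,5\}$, the subgroups of order $\ell$ in $A_5$ are all conjugate. We choose a subgroup $H_\ell\subset A_5$, an $H_\ell$-lattice $L_\ell$, and a class $c_\ell\in H^2(H_\ell,L_\ell)$ whose restriction to a subgroup $C_\ell$ of order $\ell$ is nonzero.
\begin{center}
\begin{tabular}{@{}clll@{}}
\toprule
$\ell$ & $H_\ell$ & $L_\ell$ & $\Ind_{H_\ell}^{A_5}L_\ell\otimes\Q$\\
\midrule
$2$ & $A_4$ & $\Z^3$, tetrahedral rotations & $U_4\oplus U_5\oplus U_6$\\
$3$ & dihedral of order $6$ & $\Z$, sign character & $U_4\oplus U_6$\\
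$5$ & dihedral of order $10$ & $\Z$, sign character & $U_6$\\
\bottomrule
\end{tabular}
\end{center}
The last column follows from Frobenius reciprocity.

For $\ell=3,5$, an involution of $H_\ell$ acts by $-1$ on $H^2(C_\ell,\Z)=\Z/\ell$ and by $-1$ on the coefficients. It therefore acts trivially on $H^2(C_\ell,L_\ell)$. Since $C_\ell$ is a normal Sylow subgroup of $H_\ell$, a generator of this group extends to a class $c_\ell$.

For $\ell=2$, take the group of isometries of $\R^3$ generated by $\Z^3$, the cyclic permutation of the coordinates, and the three screw motions sending $(x,y,z)$ to
\[
(x+\tfrac12,\,-y+\tfrac12,\,-z),\qquad(-x,\,y+\tfrac12,\,-z+\tfrac12),\qquad(-x+\tfrac12,\,-y,\,z+\tfrac12).
\]
It is an extension of $A_4$ by $\Z^3$, and we let $c_2$ be its class. Every lift of an involution of $A_4$ translates along its axis by an element of $\frac12+\Z$. So the extension does not split over $C_2$.

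By Shapiro's lemma, $c_\ell$ corresponds to a class in $H^2(A_5,\Ind L_\ell)$. Restricting this class to $H_\ell$ and projecting $\Ind L_\ell\to L_\ell$ gives back $c_\ell$, so its restriction to $C_\ell$ is nonzero. Add invariant lattices in the missing summands of $U$. We obtain an invariant lattice $\Lambda^\ell\subset U$ of full rank, and a class in $H^2(A_5,\Lambda^\ell)$ that is nonzero on $C_\ell$.

\emph{Step 2 (gluing).} Choose an invariant lattice $\Lambda\subset U$ with $\Lambda\otimes\Z_{(\ell)}=\Lambda^\ell\otimes\Z_{(\ell)}$ for $\ell=2,3,5$. The $\ell$-primary part of $H^2(A_5,\Lambda)$ is then that of $H^2(A_5,\Lambda^\ell)$, compatibly with restriction. Hence some class in $H^2(A_5,\Lambda)$ is nonzero on every subgroup of prime order. The corresponding extension $B$ of $A_5$ by $\Lambda$ is torsion-free.

\emph{Step 3 (perfectness).} Put $Q_0=[B,B]$ and $\Lambda_0=Q_0\cap\Lambda$. Let $I\subset\Z[A_5]$ be the augmentation ideal. As $A_5$ is perfect, $I=I^2$ and $Q_0$ maps onto $A_5$. The subgroup $I\Lambda=[B,\Lambda]$ lies in $Q_0$. It has finite index in $\Lambda$, because $U$ has no trivial summand. Moreover
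\[
[Q_0,Q_0]\supset[Q_0,I\Lambda]=I^2\Lambda=I\Lambda .
\]
Finally $B/I\Lambda$ is a central extension of a perfect group, so its commutator subgroup $Q_0/I\Lambda$ is perfect. Hence $Q_0$ is perfect.
\end{proof}

\subsection{Enlarging the first cohomology}

Put $R=P\times P\times P$ and
\[
K=\{(g_1,\dots,g_5)\in R^5:\ g_1g_2\cdots g_5\in[R,R]\}.
\]
This is a subgroup of finite index in $R^5$. Let $Q_0$ permute the five factors through $A_5$, and define
\[
Q=K\rtimes Q_0,\qquad M=\{(t_1,\dots,t_5)\in\F_2^5:\ t_1+\dots+t_5=0\}.
\]
The group $Q$ acts on the four-dimensional space $M$ through $A_5$.

\begin{lemma}\label{lem:Q}
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Q$ is a perfect Bieberbach group.
\item $b_2(Q)=0$.
\item $h^0(Q,M)=0$ and $h^1(Q,M)\ge6$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Both $K$ and $Q_0$ are torsion-free, hence so is $Q$. Let $\Lambda_K$ be the intersection of $K$ with the translation lattice of $R^5$. Since $\Lambda_0$ centralises $K$, the subgroup $\Lambda_K\times\Lambda_0$ is a lattice in $Q$.

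For $g\in R$ and $i\ne j$, let $e_{ij}(g)\in K$ have $g$ in position $i$, $g^{-1}$ in position $j$, and $1$ elsewhere. These elements generate $K$. Indeed
\[
[e_{12}(g),e_{13}(g')]=([g,g'],1,1,1,1),
\]
and similarly in the other positions, while modulo $[R,R]^5$ the $e_{ij}(g)$ generate the tuples with sum zero. If $\sigma\in Q_0$ lifts the cycle $(2\,3\,4)$, then
\[
\sigma e_{12}(g)\sigma^{-1}e_{12}(g)^{-1}=e_{13}(g)\,e_{12}(g)^{-1}=e_{23}(g).
\]
As $A_5$ is doubly transitive, every $e_{ij}(g)$ is a commutator in $Q$. Since $Q_0$ is perfect, so is $Q$.

(b) The real translation space of $R$ is a sum of nine distinct nontrivial characters with values $\pm1$. Hence $\Lambda_K\otimes\R$ is a sum of $45$ such characters of $K$. They are still distinct and nontrivial, because $K$ maps onto the product of any two factors of $R^5$. On $\Lambda_0\otimes\R$ the group $K$ acts trivially. So each of the $45$ lines lies in the radical of every $K$-invariant alternating form on $(\Lambda_K\times\Lambda_0)\otimes\R$. A $Q$-invariant alternating form thus comes from an $A_5$-invariant one on $U\otimes\R$, and is zero. Apply Lemma~\ref{lem:forms}.

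(c) The only nonzero invariant vector of $\F_2^5$ is $(1,1,1,1,1)$, and it does not lie in $M$. By \eqref{eq:P}, the space $\Hom(R,\F_2)$ has dimension six. Each $\theta$ in it defines a $Q_0$-equivariant homomorphism
\[
K\longrightarrow M,\qquad(g_1,\dots,g_5)\longmapsto(\theta(g_1),\dots,\theta(g_5)),
\]
which is nonzero if $\theta\ne0$. It extends to a $1$-cocycle on $K\rtimes Q_0$ that vanishes on $Q_0$. So the image of $H^1(Q,M)\to H^1(K,M)=\Hom(K,M)$ has dimension at least six.
\end{proof}

\subsection{Proof of Theorem D}

Let $\tQ\to Q$ be the universal central extension. The group $\tQ$ is superperfect. The kernel is $H_2(Q,\Z)$, which is finitely generated and hence finite by Lemma~\ref{lem:Q}(b). The preimage of a lattice of $Q$ is finitely generated with finite commutator subgroup, so its centre has finite index. Thus $\tQ$ is finitely generated and virtually abelian. Put
\[
G=\tQ\times\tQ .
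\]
By the K\"unneth formula $G$ is superperfect. The kernel $T$ of $G\to Q\times Q$ is central, and $G/T$ is torsion-free.

Suppose that $G$ is the link group of a three-dimensional rational singularity. By Proposition~\ref{prop:obstruction}, the dual complex $D$ satisfies the hypotheses of Lemma~\ref{lem:balanced}, and $\pi_1(D)=G/N$ with $N\subset T$. Since $N$ is central, there is an exact sequence
\[
H_2(G/N,\Z)\longrightarrow N\longrightarrow H_1(G,\Z).
\]
The first term vanishes by Lemma~\ref{lem:balanced}(b), and the last because $G$ is perfect. Hence $N=1$ and $G=\pi_1(D)$.

Now let $G$ act on the $16$-dimensional space $M\otimes M$, each factor $\tQ$ acting on its own copy of $M$. Inflation is injective on $H^1$, so Lemma~\ref{lem:Q}(c) gives $h^0(\tQ,M)=0$ and $h^1(\tQ,M)\ge6$. By the K\"unneth formula,
\[
h^0(G,M\otimes M)=h^1(G,M\otimes M)=0,\qquad h^2(G,M\otimes M)=h^1(\tQ,M)^2\ge36 .
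\]
Lemma~\ref{lem:balanced}(c) bounds the last number by $16$. This contradiction proves Theorem~D, and with it the Main Theorem. \qed

\section{What changes for other groups?}\label{sec:outlook}

Theorem~B does not extend to groups with torsion, as the following standard cone construction shows.

\begin{example}
Let $S_0$ be a classical Campedelli surface, so that $p_g=q=0$ and $\pi_1(S_0)=(\Z/2)^3$ \cite{BHPV04}. Let $S$ be its blow-up at a point, with exceptional curve $e$. Choose a divisor $H$ with $H\cdot e=1$ such that $H$ and $H-K_S$ are ample. Then $H^i(S,mH)=0$ for all $i>0$ and $m\ge0$: for $m=0$ this is $p_g=q=0$, and for $m>0$ it is Kodaira vanishing. So the cone $\Spec\bigoplus_mH^0(S,mH)$ has a rational threefold singularity. Its link is a circle bundle over $S$ whose fibre is null-homotopic, because $H\cdot e=1$. The link group is therefore $(\Z/2)^3$. It has nonzero Schur multiplier, and hence no balanced presentation.
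\end{example}

For isolated singularities of dimension $n\ge4$, Theorem~A still identifies a $\Q$-superperfect Bieberbach link group with $\pi_1(D)$. But $D$ may now have $3$-cells, and by (K) no restriction results. Koll\'ar's problem of describing all link groups of rational singularities remains open. The Main Theorem shows that its answer in dimension three differs from its answer in every higher dimension.

\begin{thebibliography}{BHPV04}

\bibitem[ABW13]{ABW13}
D.~Arapura, P.~Bakhtary and J.~W\l odarczyk, \emph{Weights on cohomology, invariants of singularities, and dual complexes}, Math. Ann. \textbf{357} (2013).

\bibitem[ADH16]{ADH16}
D.~Arapura, A.~Dimca and R.~Hain, \emph{On the fundamental groups of normal varieties}, Commun. Contemp. Math. \textbf{18} (2016).

\bibitem[BHPV04]{BHPV04}
W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

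\bibitem[Bro82]{Bro82}
K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Math. 87, Springer, 1982.

\bibitem[Del74]{Del74}
P.~Deligne, \emph{Th\'eorie de Hodge, III}, Publ. Math. IH\'ES \textbf{44} (1974).

\bibitem[DH88]{DH88}
A.~Durfee and R.~Hain, \emph{Mixed Hodge structures on the homotopy of links}, Math. Ann. \textbf{280} (1988).

\bibitem[FM23]{FM23}
F.~Figueroa and J.~Moraga, \emph{Fundamental groups of low-dimensional lc singularities}, arXiv:2302.11790.

\bibitem[GR58]{GR58}
H.~Grauert and R.~Remmert, \emph{Komplexe R\"aume}, Math. Ann. \textbf{136} (1958).

\bibitem[JR91]{JR91}
F.~E.~A. Johnson and E.~G. Rees, \emph{K\"ahler groups and rigidity phenomena}, Math. Proc. Cambridge Philos. Soc. \textbf{109} (1991).

\bibitem[KK14]{KK14}
M.~Kapovich and J.~Koll\'ar, \emph{Fundamental groups of links of isolated singularities}, J. Amer. Math. Soc. \textbf{27} (2014); arXiv:1109.4047.

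\bibitem[Kol13]{Kol13}
J.~Koll\'ar, \emph{Links of complex analytic singularities}, Surveys in Differential Geometry \textbf{18} (2013); arXiv:1209.1754.

\bibitem[Kol14]{Kol14}
J.~Koll\'ar, \emph{Simple normal crossing varieties with prescribed dual complex}, Algebr. Geom. \textbf{1} (2014); arXiv:1301.1089.

\bibitem[Mum61]{Mum61}
D.~Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES \textbf{9} (1961).

\bibitem[PS08]{PS08}
C.~Peters and J.~Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.

\bibitem[Ple89]{Ple89}
W.~Plesken, \emph{Minimal dimensions for flat manifolds with prescribed holonomy}, Math. Ann. \textbf{284} (1989).

\bibitem[Ste83]{Ste83}
J.~Steenbrink, \emph{Mixed Hodge structures associated with isolated singularities}, Proc. Sympos. Pure Math. \textbf{40}, Part~2 (1983).

\bibitem[Swa65]{Swa65}
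R.~G. Swan, \emph{Minimal resolutions for finite groups}, Topology \textbf{4} (1965).

\bibitem[Szc12]{Szc12}
A.~Szczepa\'nski, \emph{Geometry of crystallographic groups}, World Scientific, 2012.

\end{thebibliography}

\end{document}
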